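\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\FF{\mathcal{F}}
\newcommand\MM{\mathcal{M}}
\newcommand\TT{\mathcal{T}}
\newcommand\eps{{\varepsilon}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Generalized Takagi functions with zero-dimensional level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A generalized Takagi function is a sum
\begin{equation*}
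f(x)=\sum_{n=0}^\infty 2^{-n}\omega_n(x)\dist(2^n x,\ZZ), \qquad 0\leq x\leq 1,
\end{equation*}
in which every tent carries its own sign $\pm1$. It is proved that a typical function of this kind, in the sense of Baire, agrees with no $C^\infty$ function on a set of positive Hausdorff dimension. In particular, all of its level sets have dimension zero. For every choice of signs, almost all level sets are finite and the occupation measure is singular. For independent fair signs, the largest dimension of a level set is almost surely $\log\big((1+\sqrt5)/2\big)/\log 4$. With one fair sign for each $n$, the zero set has strictly smaller dimension. Finally, for independent biased signs, the set of maximum points is shown to be finite throughout the range of biases that had remained open. Together these results answer the five problems posed by Allaart in 2013.

\bigskip
{\it AMS subject classification}: 26A27, 28A78 (primary), 54E52, 60J80 (secondary)

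\bigskip
{\it Key words and phrases}: Generalized Takagi function, Level set, Hausdorff dimension, Baire category, Occupation measure, Random Takagi function
\end{abstract}

\section{Introduction}

Let $\phi(x)=\dist(x,\ZZ)$. The Takagi function
\begin{equation*}
T(x)=\sum_{n=0}^\infty 2^{-n}\phi(2^n x)
\end{equation*}
is one of the simplest continuous functions without a finite derivative at any point; see the survey \cite{AK}. Its level sets are by now well understood. Buczolich \cite{Buczolich}, improving a countability theorem of Anderson and Pitt \cite{AP}, proved that almost all of them are finite, and Jiang \cite{Jiang} has shown that each positive even cardinality occurs on a set of levels of positive measure. Large level sets are nevertheless abundant. The greatest Hausdorff dimension of a level set is $1/2$, by de Amo et al.\ \cite{ABDF}, and the levels at which the dimension is positive form a set of dimension one, by Lagarias and Maddock \cite{LM}. Slices of the rougher functions $\sum a^n\phi(2^nx)$, $1/2<a<1$, are studied in \cite{ABK}.

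This paper is about the class $\TT_v$ of all functions
\begin{equation}
f(x)=\sum_{n=0}^\infty 2^{-n}\omega_n(x)\phi(2^n x), \qquad 0\leq x\leq 1,
\label{eq:f}
\end{equation}
where $\omega_n$ takes a constant value $\pm1$ on each interval $[j2^{-n},(j+1)2^{-n})$. We write $f_n$ for the sum of the first $n$ terms of \eqref{eq:f}, and
\begin{equation*}
L_f(y):=\{x\in[0,1]: f(x)=y\}.
\end{equation*}
The subclass in which each $\omega_n$ is constant on $[0,1)$ is denoted by $\TT_c$. Allaart \cite{Allaart} proved that $\max_y\dim_H L_f(y)=1/2$ for every $f\in\TT_c$, and also for the Gray Takagi function, which has $\omega_n(x)=(-1)^{\lfloor 2^nx\rfloor}$. He found that the largest dimension of a level set over all of $\TT_v$ is
\begin{equation*}
d_v^*:=\frac{\log\big((9+\sqrt{105})/2\big)}{\log 16}\approx .8166.
\end{equation*}
His paper closes with five problems. The first two ask whether the basic features of $T$, the existence of level sets of positive dimension and the finiteness of almost all level sets, survive an arbitrary change of signs. The other three concern random signs. We answer all five.

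\subsection{Small level sets}

With the uniform metric, $\TT_v$ is a compact space, homeomorphic to the space of sign choices with the product topology. A property holds for {\em typical} $f\in\TT_v$ if it holds on a dense $G_\delta$ set.

Problem 1 of \cite{Allaart} asks whether some $f\in\TT_v$ has only zero-dimensional level sets. Our main result is that this is the typical behavior, and that horizontal lines may be replaced by arbitrary smooth graphs.

\begin{theorem} \label{thm:typical}
A typical $f\in\TT_v$ satisfies
\begin{equation*}
\dim_H\{x\in[0,1]: f(x)=g(x)\}=0 \qquad\mbox{for every } g\in C^\infty[0,1].
\end{equation*}
In particular, every line meets the graph of $f$ in a set of dimension zero, and $\dim_H L_f(y)=0$ for every $y\in\RR$.
\end{theorem}

The conclusion cannot be improved to countability, since every continuous nowhere monotone function has uncountable level sets \cite{Garg}. Nor can $C^\infty$ be replaced by Lipschitz: each $f\in\TT_v$ agrees with Lipschitz functions on sets of dimension arbitrarily close to one (Remark \ref{rem:Lipschitz}). In this respect $\TT_v$ differs sharply from $C[0,1]$, whose typical member is Lipschitz only on sets of dimension zero, by a theorem of Elekes \cite{Elekes}.

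Together with Allaart's upper bound, the theorem determines all possible values of the largest dimension.

\begin{corollary} \label{cor:range}
The set of values of $\sup_y\dim_H L_f(y)$, $f\in\TT_v$, is the interval $[0,d_v^*]$.
\end{corollary}

Problem 2 of \cite{Allaart} asks whether Buczolich's theorem holds throughout $\TT_v$, or at least for the Gray Takagi function. It was known for $\TT_c$ \cite{Allaart-signed} and for the Takagi--van der Waerden functions \cite{Allaart-vdW}. Those proofs depend on symmetries that put many pieces of the graph at the same height, and a general member of $\TT_v$ has no such symmetries. Let $\lambda$ be Lebesgue measure, and let $\mu_f:=\lambda\circ f^{-1}$ be the occupation measure of $f$.

\begin{theorem} \label{thm:finite}
For every $f\in\TT_v$, the set $L_f(y)$ is finite for $\lambda$-almost every $y$, and $\mu_f$ is singular with respect to $\lambda$.
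\end{theorem}

Theorem \ref{thm:typical} and Corollary \ref{cor:range} are proved in Section \ref{sec:typical}. The main task is to find signs that work for all levels at once. Independent random signs fail, as Theorem \ref{thm:uniform} below shows. Instead we give a common random sign to all segments of the graph of $f_n$ that have the same vertical extent. The exponentially many segments near a given level then behave like polynomially many, and with probability bounded below they all become steep at the same time. Steep segments do not branch. A small bias in the signs keeps them steep when the binary digits of the level are atypical, while typical digits produce little branching in any case. This handles lines of rational slope. For irrational slopes we use a theorem of Shmerkin \cite{Shmerkin}. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite} by showing that an isolated horizontal segment forces a jump in the density of $\mu_f$ which the other segments cannot cancel.

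\subsection{The random case}

Fix $0<p<1$. The following two models were considered in \cite{Allaart}.

\bigskip
{\bf Model 1.} Each $\omega_n$ is constant. These constants are independent, and equal to $1$ with probability $p$.

\bigskip
{\bf Model 2.} The signs of all the tents in \eqref{eq:f} are independent, and equal to $1$ with probability $p$.

\bigskip
Put
\begin{equation*}
d_0:=\frac{\log\big((1+\sqrt5)/2\big)}{\log 4}\approx .3471.
\end{equation*}
For $p=1/2$, Allaart showed that almost surely $\dim_H L_f(0)=d_0$ in Model 2, and $\dim_H L_f(0)\leq d_0$ in Model 1. His Problem 4 asks for two constants in Model 2: the least $s_1$ such that, for each fixed $y$, $\dim_H L_f(y)\leq s_1$ a.s.; and the least $s_2$ such that, almost surely, $\dim_H L_f(y)\leq s_2$ for all $y$.

Let $\nu_n$ be the maximum over $h$ of the expected number of dyadic intervals of length $2^{-n}$ on which $f_n\equiv h$, and let
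\begin{equation*}
\delta(p):=\sup_{n\geq1}\frac{\log\nu_{2n}}{n\log 4}.
\end{equation*}

\begin{theorem} \label{thm:uniform}
Assume Model 2.
\begin{enumerate}[(i)]
\item We have $s_1=s_2=\delta(p)$, and $\sup_y\dim_H L_f(y)=\delta(p)$ a.s.
\item We have $\delta(1/2)=d_0$. Thus, for fair signs, almost surely no level set has larger dimension than the zero set.
\end{enumerate}
\end{theorem}

We do not have a closed form for $\delta(p)$ when $p\neq1/2$. Problem 3 asks whether the bound $d_0$ is attained in Model 1. It is not.

\begin{theorem} \label{thm:zero}
Assume Model 1 with $p=1/2$. Then almost surely
\begin{equation*}
\dim_H L_f(0)\leq\frac{\log(18/7)}{\log 16}\approx .3406<d_0.
\end{equation*}
\end{theorem}

Finally, let $M_f:=\max f$ and $\MM_f:=L_f(M_f)$. In Model 2 with $p>1/\sqrt2$, it is shown in \cite{Allaart} that $\dim_H\MM_f=\log(2p^2)/\log 4$ a.s.\ and that $M_f$ has a discrete distribution. Problem 5 asks what happens for smaller $p$.

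\begin{theorem} \label{thm:max}
Assume Model 2.
\begin{enumerate}[(i)]
\item If $1/2\leq p\leq1/\sqrt2$, then $\MM_f$ is a single point a.s., and the distribution of $M_f$ is singular continuous.
\item If $p<1/2$, then almost surely $\MM_f$ is finite and $M_f$ is a dyadic rational.
\end{enumerate}
\end{theorem}

These three theorems are proved in Section \ref{sec:random}. The first rests on a comparison of an arbitrary level with the zero level, the second on a weighted first moment, and the third on the recurrence of a Markov chain that counts the highest peaks of $f_n$. Section \ref{sec:open} lists some remaining questions.

\section{Preliminaries} \label{sec:prelim}

Let $\DD_n$ be the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$. Its members have {\em generation} $n$, and the two halves of an interval are its {\em children}. The {\em sign} $\omega_I$ of $I\in\DD_n$ is the value of $\omega_n$ on the interior of $I$. The length of an interval $J$ is $|J|$.

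On each $I\in\DD_n$ the function $f_n$ is affine with integer slope. At the endpoints of $I$ it agrees with $f$ and takes values in $2^{-n}\ZZ$. Since $0\leq T\leq 2/3$,
\begin{equation}
|f-f_n|<2^{-n}.
\label{eq:tail}
\end{equation}

Fix $m\in\RR$, the slope of the lines to be considered. The {\em range} and the {\em steepness} of $I\in\DD_n$ are
\begin{equation*}
J(I):=\{f_n(x)-mx: x\in I\}, \qquad s(I):=2^n|J(I)|.
\end{equation*}
If $J(I)=[a,b]$, $s(I)=s$ and $\omega_I=\omega$, put
\begin{equation}
c_\omega:=\frac{a+b}{2}+\frac{\omega}{2^{n+1}}.
\label{eq:split}
\end{equation}
The ranges of the children of $I$ are the interval between $a$ and $c_\omega$ and the interval between $c_\omega$ and $b$. Their steepnesses are $|s+\omega|$ and $|s-\omega|$. When $s\geq1$, these two ranges tile $J(I)$.

Say that $I\in\DD_n$ is {\em near} $y$ if $\dist(y,J(I))<2^{-n}$. For a dyadic interval $I$, let $Z_n(I,y)$ be the number of members of $\DD_n$ that lie in $I$ and are near $y$. We omit $I$ from such notation when $I=[0,1]$.

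\begin{lemma} \label{lem:near}
Let $x\in I\in\DD_n$.
\begin{enumerate}[(i)]
\item If $I$ is near $y$, then so are its ancestors.
\item If $f(x)-mx=y$, then $I$ is near $y$. If $|f(x)-mx-y|\leq2^{-n}$, then $I$ is near one of the three points $y$, $y\pm2^{-n}$.
\item If $s(I)\geq k+2$, then $Z_{n+k}(I,y)\leq2$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:split}, each point of $J(I)$ is within $2^{-n}$ of the range of the parent of $I$. This gives (i), and (ii) follows from \eqref{eq:tail}. In (iii), the descendants of $I$ in $\DD_{n+k}$ have nonoverlapping ranges of length at least $2^{1-n-k}$. At most two of these meet an open interval of that length.
\end{proof}

For the rest of this section, let $m=0$. Call $I$ {\em flat} if $s(I)=0$; the single point of $J(I)$ is then its {\em height}. As random variables on $([0,1],\lambda)$, the slopes of $f_0,f_1,\dots$ form a symmetric simple random walk. So flat intervals have even generation, there are $\binom{2n}{n}$ of them in $\DD_{2n}$, and almost every $x$ lies in infinitely many. The height of a flat member of $\DD_n$ belongs to $2^{1-n}\ZZ$ \cite[Lemma 2.2]{Allaart}. Hence, given $n$ and $y$, only one height is possible for a flat member of $\DD_n$ near $y$.

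Let $F_n(I,y)$ be the number of flat intervals among those counted by $Z_n(I,y)$. A dyadic interval $I'\subset I$ is a {\em direct descendant} of $I$ if no dyadic interval $I''$ with $I'\subset I''\subset I$ is flat; equality is allowed in these inclusions.

\begin{lemma} \label{lem:flats}
A dyadic interval $I$ has at most three direct descendants near $y$ in each generation, and
\begin{equation*}
Z_n(I,y)\leq 3+6\sum_{t\leq n}F_t(I,y).
\end{equation*}
In particular, if only finitely many flat intervals are near $y$, then $L_f(y)$ is finite.
\end{lemma}

\begin{proof}
The direct descendants of $I$ in $\DD_n$ have nonoverlapping ranges of length at least $2^{-n}$, which gives the first claim. An interval counted by $Z_n(I,y)$ is flat, or is a direct descendant of $I$, or is a direct descendant of a child of a flat subinterval of $I$ near $y$. This gives the inequality. Finally, $L_f(y)$ is covered by $Z_n(y)$ intervals of length $2^{-n}$, so it is finite if $Z_n(y)$ is bounded.
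\end{proof}

\section{Typical functions} \label{sec:typical}

Lines of rational slope are treated in Subsection \ref{subsec:rational}, and lines of irrational slope in Subsection \ref{subsec:irrational}. The two cases call for different signs. Baire's theorem allows us to combine them in Subsection \ref{subsec:smooth}.

\subsection{Rational slopes: a random construction} \label{subsec:rational}

Fix $m\in\QQ$ with denominator $q$, and fix $0<\eps<1/2$. All constants in this subsection depend only on $m$ and $\eps$.

\begin{proposition} \label{prop:random}
There are an integer $k$ and constants $C,c>0$ with the following property. Suppose the signs of all generations below $u_0k$ are given, and let $I\in\DD_{u_0k}$. Then the signs of $I$ and its descendants can be chosen at random in such a way that
\begin{equation*}
\rP\big(Z_{Nk}(I,y)>2^{6\eps Nk}\big)\leq Ce^{-cN} \qquad\mbox{for all $y\in\RR$ and $N>u_0$}.
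\end{equation*}
\end{proposition}

The distribution of the signs does not depend on $y$. We first construct it, and then prove the proposition by means of three lemmas.

A {\em state} of generation $n$ is a compact interval, possibly a point, with endpoints in $q^{-1}2^{-n}\ZZ$. States of different generations are regarded as different. The range of any member of $\DD_n$ is such a state, and steepness and nearness are defined for states just as before. Once every state is given a sign, \eqref{eq:split} provides each state with a binary tree of descendants. Note that in any generation,
\begin{equation}
\#\{\mbox{states $J$ near $y$ with $s(J)\leq t$}\}\leq q^2(t+3)^2.
\label{eq:states}
\end{equation}

We begin by locating the levels at which fair signs perform badly. Let $k\geq1/\eps$ be an integer. For a state $J$ of generation $0$, let $G(J,y)$ be the expected number of its descendants of generation $k$ that are near $y$, counted with multiplicity, when all signs are fair and independent. The set
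\begin{equation*}
B:=\{y: G(J,y)>2^{\eps k}\mbox{ for some state $J$ of generation $0$}\}
\end{equation*}
has period $1$. By Lemma \ref{lem:near}(iii), only states with $|J|<k+2$ contribute to it. There are $q^2(k+2)$ of these up to integer translation. For each of them, $G(J,\cdot)$ is a compactly supported step function with integral at most $|J|+k+2\leq2(k+2)$. Thus $B\cap[0,1]$ is a finite union of intervals, of total length at most $2q^2(k+2)^22^{-\eps k}$. Fix $k$ so that this is less than $\eps$. We can then choose a Lipschitz function $\chi$ of period $1$ with
\begin{equation*}
{\bf 1}_B\leq\chi\leq1, \qquad \int_0^1\chi=\eps.
\end{equation*}
Put $\psi:=\chi-\eps$, and for a nondegenerate interval $J$ define
\begin{equation*}
A(J):=\sum_{i=0}^\infty\frac{1}{|J|}\int_J\psi(2^{ik}t)\,dt.
\end{equation*}
As $\psi$ has mean zero, the $i$th term is at most $(2^{ik}|J|)^{-1}$ in absolute value. If $\dist(y,J)\leq|J|$, it also differs from $\psi(2^{ik}y)$ by $O(2^{ik}|J|)$. Summing two geometric series gives
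\begin{equation*}
A(J)=\sum_{i\geq0:\ 2^{ik}|J|\leq1}\psi(2^{ik}y)+O(1).
\end{equation*}
Consequently there is a constant $C_1\geq1$ such that
\begin{equation}
|A(J')-A(J)|\leq C_1 \qquad\mbox{if $J'\subset J$ and $|J'|\geq|J|/4$},
\label{eq:A-step}
\end{equation}
and such that every state $J$ of generation $n$ near $y$ with $s(J)\geq1$ satisfies
\begin{equation}
\Big|A(J)-\sum_{0\leq i<n/k}\psi(2^{ik}y)\Big|\leq C_1+\log_2s(J).
\label{eq:A-sum}
\end{equation}

Put
\begin{equation*}
\kappa:=\frac{\eps}{6kC_1^2}, \qquad \sigma_0:=\frac1\kappa\geq k+2,
\end{equation*}
and call a state or a dyadic interval {\em shallow} if its steepness is less than $\sigma_0$. For a state $J=[a,b]$ with $s(J)\geq2$, and for $\omega=\pm1$, let
\begin{equation*}
D^-_\omega:=A([a,c_\omega])-A(J), \qquad D^+_\omega:=A([c_\omega,b])-A(J),
\end{equation*}
and define the {\em bias}
\begin{equation*}
\beta(J):=\frac{\kappa}{2}\big(D^-_1+D^-_{-1}\big).
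\end{equation*}
Set $\beta(J):=0$ if $s(J)<2$. By \eqref{eq:A-step}, $|D^\pm_\omega|\leq C_1$ and $|\beta(J)|\leq\kappa C_1\leq\eps/2$.

Now attach to the states independent random signs $\xi(J)$ with $\rE\,\xi(J)=\beta(J)$. Each value of each sign has probability between $1/4$ and $2^{\eps}/2$. For the dyadic intervals $I'\subset I$, define recursively
\begin{equation*}
\omega_{I'}:=\xi\big(J(I')\big).
\end{equation*}
This is the random choice in Proposition \ref{prop:random}. The first lemma explains the bias: on average, the steepness increases almost as fast as $\kappa A$, or faster, whichever point is followed. Put $X(J):=s(J)-\kappa A(J)$.

\begin{lemma} \label{lem:drift}
Let $J=[a,b]$ be a state that is not shallow, let $z\in[a,b)$, and let $J'=[a',b']$ be the child of $J$ with $z\in[a',b')$. Then
\begin{equation*}
|X(J')-X(J)|\leq2, \qquad \rE\big(X(J')-X(J)\big)\geq-\frac{\kappa\eps}{2k}.
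\end{equation*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:A-step}. Write $s=s(J)$, $\xi=\xi(J)$ and $\beta=\beta(J)$. We have
\begin{equation}
\big|\rE(\xi-\kappa D^-_\xi)\big|=\frac{\kappa|\beta|}{2}\,|D^-_1-D^-_{-1}|\leq\kappa^2C_1^2.
\label{eq:bias}
\end{equation}
Since $\kappa\eps/(2k)=3\kappa^2C_1^2$, the second bound follows in each of three cases.

\medskip
{\em Case 1:} $z<c_{-1}$. The increment of $X$ is $\xi-\kappa D^-_\xi$, and \eqref{eq:bias} applies.

\medskip
{\em Case 2:} $z\geq c_1$. The increment is $-\xi-\kappa D^+_\xi$. As $A$ is a sum of averages, $(s+\omega)D^-_\omega+(s-\omega)D^+_\omega=0$. Hence $|D^-_\omega+D^+_\omega|\leq2C_1/s\leq2\kappa C_1$. By \eqref{eq:bias}, the expected increment is at least $-\kappa^2C_1^2-2\kappa^2C_1$.

\medskip
{\em Case 3:} $c_{-1}\leq z<c_1$. Here $s(J')=s+1$ for either sign, so the increment is at least $1-\kappa C_1>0$.
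\end{proof}

Fix $y$ and $N$. Call an index $u<N$ {\em good} if
\begin{equation}
\sum_{i=u}^{v-1}\psi(2^{ik}y)\geq\eps(v-u) \qquad\mbox{for all $u<v\leq N$}.
\label{eq:good}
\end{equation}
This deterministic condition is of the kind familiar from the rising sun lemma and Pliss's lemma.

\begin{lemma} \label{lem:escape}
There is a constant $\sigma_1>\sigma_0$ such that, for every good $u$, the following event has probability at least $1/2$: no state of generation $uk$ and steepness at least $\sigma_1$ has a shallow descendant near $y$ of generation at most $Nk$.
\end{lemma}

\begin{proof}
Take $\sigma_1>\sigma_0$ so large that
\begin{equation}
\sigma_0-s+\kappa(2C_1+\log_2\sigma_0+\log_2s)\leq0 \qquad\mbox{for all $s\geq\sigma_1$}.
\label{eq:sigma1}
\end{equation}
If the event fails, there is a line of descent $J_0\supset J_1\supset\dots\supset J_t$ of states near $y$, starting in generation $uk$, in which $s(J_0)\geq\sigma_1$, only $J_t$ is shallow, and $uk+t\leq Nk$. Necessarily $\sigma_1\leq s(J_0)\leq t+\sigma_0$. Since $s(J_t)\geq2$, the interval $J_t$ with its right endpoint removed contains one of the two points $z=y\pm2^{-uk-t}$.

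Fix $t$, $J_0$ and $z$. Follow the descendants $J_j$ of $J_0$ that contain $z$, as in Lemma \ref{lem:drift}, and let $\tau$ be the first $j$ for which $J_j$ is shallow. Then
\begin{equation*}
Y_j:=X(J_{j\wedge\tau})-X(J_0)+\frac{\kappa\eps}{2k}(j\wedge\tau)
\end{equation*}
is a submartingale with increments bounded by $3$. If $\tau=t$ and $J_t$ is near $y$, then \eqref{eq:A-sum}, \eqref{eq:sigma1} and \eqref{eq:good} give
\begin{equation*}
X(J_t)-X(J_0)\leq-\kappa\sum_{i=u}^{u+\lceil t/k\rceil-1}\psi(2^{ik}y)\leq-\frac{\kappa\eps t}{k},
\end{equation*}
so that $Y_t\leq-\kappa\eps t/(2k)$. By the Azuma--Hoeffding inequality this has probability at most $e^{-\gamma t}$, where $\gamma:=(\kappa\eps/2k)^2/18$. In view of \eqref{eq:states}, the event fails with probability at most
\begin{equation*}
\sum_{t\geq\sigma_1-\sigma_0}2q^2(t+\sigma_0+3)^2e^{-\gamma t}.
\end{equation*}
This is less than $1/2$ when $\sigma_1$ is large.
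\end{proof}

\begin{lemma} \label{lem:clear}
There are an integer $\ell\geq1$ and a constant $\eta>0$ such that, for every $u\geq\ell$, the following event has probability at least $\eta$: every state of generation $uk$ that is near $y$ and descends from a state of generation $(u-\ell)k$ has steepness at least $\sigma_1$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\ell k\geq q+\sigma_1+2$. Consider the states $J$ near $y$ with $s(J)\leq\sigma_1+1$ in the generations $(u-\ell)k,\dots,uk-1$. Require of each that $\xi(J)=-1$ if $y$ is at or above the midpoint of $J$, and $\xi(J)=1$ otherwise. By \eqref{eq:states} this prescribes a bounded number of signs, so it has probability at least some constant $\eta>0$. Assume it holds, and consider a line of descent through these generations consisting of states near $y$.

If a member of the line has steepness $s\in[1,\sigma_1+1]$, then by \eqref{eq:split} its child of steepness $s-1$ is not near $y$. The next member therefore has steepness $s+1$. So once the steepness is at least $1$, it exceeds $\sigma_1$ within $\sigma_1+1$ steps and stays above $\sigma_1$ from then on.

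Suppose the first member $J=[a,b]$, of generation $n$, has steepness $s<1$. By symmetry assume that $y$ is at or above its midpoint. The children of $J$ have steepness $1+s$ and $1-s$. If the second member also has steepness less than $1$, then $s\geq1/q$, and this member is $[c_{-1},a]$, where $a\leq y-2^{-n-1}/q$. As long as the steepness stays below $1$, the signs along the line are $-1$ and its members lie in $(-\infty,a]$. Such a state of generation $n+q$ is not near $y$. Hence the steepness reaches $1$ within $q$ steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
Write $Z_n$ for $Z_n(I,y)$, and let $\FF_n$ be generated by the signs of the states of generation less than $n$. Call an index $i\in[u_0,N)$ {\em costly} if $2^{ik}y\in B$ and some interval counted by $Z_{ik}$ is shallow. This event belongs to $\FF_{ik}$. We claim that
\begin{equation}
\rE(Z_{(i+1)k}\,|\,\FF_{ik})\leq2^{2\eps k}Z_{ik} \qquad\mbox{if $i$ is not costly}.
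\label{eq:cheap}
\end{equation}
If no interval counted by $Z_{ik}$ is shallow, this follows from Lemma \ref{lem:near}(iii). Otherwise $2^{ik}y\notin B$. Along a line of descent of length $k$, each sequence of signs is at most $2^{\eps k}$ times as likely as it would be for fair signs. So an interval $I'$ counted by $Z_{ik}$ contributes at most $2^{\eps k}G(2^{ik}J(I'),2^{ik}y)\leq2^{2\eps k}$ to the conditional expectation. This proves \eqref{eq:cheap}.

For a costly index we use the trivial bound $Z_{(i+1)k}\leq2^kZ_{ik}$. If $H$ is the number of costly indices, successive conditioning gives $\rE\big(Z_{Nk}2^{-2\eps Nk-kH}\big)\leq1$. By Markov's inequality,
\begin{equation}
\rP\big(Z_{Nk}>2^{6\eps Nk}\big)\leq2^{-\eps Nk}+\rP(H>3\eps N).
\label{eq:Markov}
\end{equation}

First consider the indices that are not good. The smallest of them begins an interval $[u,v)$, $v\leq N$, with $\sum_{i=u}^{v-1}\chi(2^{ik}y)<2\eps(v-u)$. Repeating this from the smallest one not yet covered, we cover all of them by disjoint intervals of this kind. Since $\chi\geq{\bf 1}_B$, at most $2\eps N$ indices are costly and not good.

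Next let $\tau_1<\tau_2<\cdots$ be the indices that are costly and good, with $\tau_j=\infty$ if there are fewer than $j$. Condition on $\FF_{ik}$, and suppose that $\tau_j=i$. If there is no good index $u\geq i+\ell$, then $\tau_{j+\ell}=\infty$. Otherwise let $u$ be the least one. The events of Lemmas \ref{lem:clear} and \ref{lem:escape} for this $u$ depend on disjoint sets of generations, none below $ik$. So both occur with conditional probability at least $\eta/2$. When they do, no index from $u$ onward is costly, and again $\tau_{j+\ell}=\infty$. It follows that
\begin{equation*}
\rP(H>3\eps N)\leq(1-\eta/2)^{\lfloor\eps N/\ell\rfloor}.
\end{equation*}
Together with \eqref{eq:Markov}, this proves the proposition.
\end{proof}

The constant $c$ is too small for a union bound over all levels. We get around this by using independent copies of the construction on different intervals.

\begin{corollary} \label{cor:rational}
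Let $m\in\QQ$ and $0<\eps<1$. There is an integer $R\geq1/\eps$ such that a typical $f\in\TT_v$ satisfies the following for infinitely many $n$:
\begin{equation}
\#\{I\in\DD_n: Z_{Rn}(I,y)>2^{\eps Rn}\}\leq R \qquad\mbox{for every $y\in\RR$}.
\label{eq:few}
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:random} with $\eps/6$, and choose $R\geq1/\eps$ with $e^{-cR/k}\leq1/4$. Let $n$ be a multiple of $k$. Prescribe the signs of the generations below $n$ arbitrarily, and perform the random construction independently on the members of $\DD_n$. For fixed $I$ and $y$, the probability that $Z_{Rn}(I,y)>2^{\eps Rn}$ is at most $C4^{-n}$. So the inequality in \eqref{eq:few} fails at a fixed $y$ with probability at most $(C2^{-n})^{R+1}$.

The numbers $Z_{Rn}(I,y)$ vanish for $|y|>|m|+2$, and they are constant in $y$ between consecutive points of $q^{-1}2^{-Rn}\ZZ$. Only $O(2^{Rn})$ values of $y$ need therefore be checked, and \eqref{eq:few} fails with probability $O(2^{-n})$. Thus, for large multiples $n$ of $k$, any signs in the generations below $n$ can be extended so that \eqref{eq:few} holds. Since \eqref{eq:few} involves finitely many signs, the set of $f$ satisfying it for some $n\geq n_0$ is open and dense, for each $n_0$.
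\end{proof}

\subsection{Irrational slopes: constant signs} \label{subsec:irrational}

Now let $m$ be irrational. The bound \eqref{eq:states} is no longer available, but in this case it suffices to take all signs equal to $1$. Let $\Gamma_N(m)$ be the largest value of $Z_N(y)$ for $f=T$, over all $y\in\RR$ and all slopes $m-a$ with $a\in\ZZ$. By scaling, for any $f\in\TT_v$ and $I\in\DD_n$,
\begin{equation}
Z_{n+N}(I,y)\leq\Gamma_N(m) \qquad\mbox{if }\omega_n\equiv\dots\equiv\omega_{n+N-1}\equiv1.
\label{eq:Gamma}
\end{equation}

\begin{proposition} \label{prop:irrational}
If $m$ is irrational and $0<\eps<1$, then $\Gamma_N(m)\leq2^{8\eps N}$ for infinitely many $N$.
\end{proposition}

We use the following case of a theorem of Shmerkin \cite[Theorem 6.2 and Lemma 1.7]{Shmerkin}. Let $b\geq2$ be an integer, let $\Delta\subset\RR$ be a finite set with at least $b$ elements, and let $\mu$ be the distribution of $\sum_{i\geq1}t_ib^{-i}$, where the $t_i$ are independent and uniform on $\Delta$. Suppose there is an $r$ such that, for infinitely many $n$, the $(\#\Delta)^n$ sums $\sum_{i=1}^nt_ib^{-i}$ are pairwise at least $b^{-rn}$ apart. Then for every $\eps>0$ there is a $C$ with $\mu(J)\leq C|J|^{1-\eps}$ for all intervals $J$ of length at most one.

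The next lemma is a version of Shmerkin's application of this theorem to slices of carpets. That irrational projections have the required separation goes back to \cite[Theorem 1.6]{Hochman}.

\begin{lemma} \label{lem:carpet}
Let $D\subset\{0,\dots,b-1\}^2$ with $b\leq\#D\leq b^{1+\eps}$. There is a constant $C$ such that, for all $n$ and $y$, at most $Cb^{2\eps n}$ of the points $(x,w)=\sum_{i=1}^nd_ib^{-i}$, $d_i\in D$, satisfy $|w-mx-y|\leq b^{-n}$.
\end{lemma}

\begin{proof}
Let $\Delta:=\{v-mu:(u,v)\in D\}$. Two sums of length $n$ differ by $b^{-n}(v-mu)$ for some nonzero $(u,v)\in\ZZ^2$ with $|u|<b^n$. If $b^n\leq Q<b^{n+1}$, where $Q$ is the denominator of a convergent of $m$, then $|v-mu|\geq1/(2Q)$ by the best approximation property. So the separation hypothesis holds. Each point in question accounts for $\mu$-mass $(\#D)^{-n}$ within distance $O(b^{-n})$ of $y$. Their number is therefore $O\big(b^{(1+\eps)n}b^{-(1-\eps)n}\big)$.
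\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irrational}]
Fix $a\in\ZZ$, and define nearness with respect to $T$ and the slope $m-a$. For $I\in\DD_N$ and $0\leq t\leq N$, let $a_t$ be the slope of $T_t(x)+ax$ on $I$. The bounds below are uniform in $a$ and $y$.

\medskip
{\em Step 1.} Let $M\geq1/\eps$ be an integer with $(4M+1)(3M+2)\leq2^{\eps M}$. Call $I\in\DD_N$ {\em $M$-tame} if $|a_t|>M$ for at most $\eps N$ values of $t<N$. We claim that, for every sufficiently large multiple $N=nM$ of $M$, at most $2^{6\eps N}$ such intervals are near $y$.

Put $b:=2^M$, and let $\{\cdot\}$ denote the fractional part. Let $D$ be the set of pairs of first base-$b$ digits of the points $(x,\{T(x)+a'x\})$, where $0\leq x<1$, $a'\in\ZZ$ and $|a'|\leq2M$. On a member of $\DD_M$, the oscillation of $T(x)+a'x$ is at most $(3M+1)/b$. Hence $b\leq\#D\leq(4M+1)(3M+2)b\leq b^{1+\eps}$.

Let $x$ be the left endpoint of an $M$-tame interval near $y$, and let $w:=\{T(x)+ax\}$. Both are multiples of $b^{-n}$. For $t<N$,
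\begin{equation*}
2^tw\equiv T(\{2^tx\})+a_t\{2^tx\} \pmod 1.
\end{equation*}
So the $(i+1)$th digit pair of $(x,w)$ lies in $D$ unless $|a_{iM}|>2M$, in which case $|a_t|>M$ for all $iM\leq t<(i+1)M$. Thus at most $\eps n$ digit pairs lie outside $D$. Their positions and values can be chosen in at most $2^nb^{2\eps n}\leq b^{3\eps n}$ ways. For a given choice, replacing them by a fixed element of $D$ translates $(x,w)$ by a fixed vector. Moreover $|a_N|\leq M+N$, so the bounded quantity $w-mx$ lies within $O(Nb^{-n})$ of $y+\ZZ$. Lemma \ref{lem:carpet} now bounds the number of intervals by $O(Nb^{5\eps n})$, which proves the claim.

\medskip
{\em Step 2.} Let $r:=\lceil\eps^{-2}\rceil$. Choose successively $M_1,N_1,M_2,\dots,N_r,M_{r+1}$ so that Step 1 applies to each pair $(M_i,N_i)$, with $2^{\eps N_i/2}\geq3$ and $M_{i+1}\geq2N_i+|m|+2$. Let $N$ be a common multiple of the $N_i$. For each $I\in\DD_N$ there is an $i\leq r$ such that $M_i<|a_t|\leq M_{i+1}$ for at most $\eps^2N$ values of $t<N$. Divide the generations below $N$ into blocks of length $N_i$, and distinguish three types of block:
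\begin{enumerate}[(a)]
\item $|a_t|>M_{i+1}$ for some $t$ in the block;
\item (a) fails, and $|a_t|>M_i$ for at most $\eps N_i$ values of $t$ in the block;
\item all others.
\end{enumerate}
At most a fraction $\eps$ of the blocks have type (c). Fix $i$ and the sequence of types, and count the intervals near $y$ block by block. A block of type (a) starts with steepness at least $N_i+2$, so it allows at most two continuations. By Step 1 and scaling, a block of type (b) allows at most $2^{6\eps N_i}$. One of type (c) allows at most $2^{N_i}$. Therefore, for large $N$,
\begin{equation*}
\Gamma_N(m)\leq\sum_{i=1}^r3^{N/N_i}\,2^{6\eps N}\,2^{\eps N}\leq2^{8\eps N}. \qedhere
\end{equation*}
\end{proof}

\subsection{Smooth curves: Proofs of Theorem \ref{thm:typical} and Corollary \ref{cor:range}} \label{subsec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
A typical $f$ satisfies the conclusion of Corollary \ref{cor:rational} for all rational $m$ and $\eps\in(0,1)$. It also satisfies
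\begin{equation}
\omega_n\equiv\omega_{n+1}\equiv\dots\equiv\omega_{n^2}\equiv1 \qquad\mbox{for infinitely many $n$}.
\label{eq:plus}
\end{equation}
Fix such an $f$, let $g\in C^\infty[0,1]$, and put $E:=\{x:f(x)=g(x)\}$. Let $\eps\in(0,1)$ be rational.

Suppose first that $x_0\in E$ and that $m:=g'(x_0)$ is irrational. By Proposition \ref{prop:irrational}, choose $N$ with $3\Gamma_N(m)\leq2^{\eps N}$. Let $U$ be a neighborhood of $x_0$ in $[0,1]$ on which $|g'-m|\leq2^{-N}$. On an interval $I\in\DD_t$ contained in $U$, the function $g$ is within $2^{-t-N}$ of an affine function of slope $m$. If the generations $t,\dots,t+N-1$ have only positive signs, then by Lemma \ref{lem:near}(ii) and \eqref{eq:Gamma}, $E\cap I$ is covered by at most $2^{\eps N}$ members of $\DD_{t+N}$. Take a large $n$ as in \eqref{eq:plus} and apply this $j:=\lfloor(n^2-n)/N\rfloor$ times. The part of $E$ in a smaller neighborhood of $x_0$ is then covered by at most $2^{n+\eps jN}$ intervals of length $2^{-n-jN}$, so it has Hausdorff dimension at most $\eps$. Countably many such neighborhoods cover $\{x\in E:g'(x)\notin\QQ\}$. As $\eps$ is arbitrary, this set has dimension zero.

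Next fix $m\in\QQ$. The closed set $\{x\in E:g'(x)=m\}$ is the union of a countable set and a set $P$ that is perfect or empty. Since $g'$ is constant on $P$ and $P$ has no isolated points, all higher derivatives of $g$ vanish on $P$. By Taylor's theorem, for each $j$ there is a $C_j$ such that
\begin{equation*}
|g(x)-g(x_0)-m(x-x_0)|\leq C_j|x-x_0|^j, \qquad x_0\in P,\ x\in[0,1].
\end{equation*}
Let $R$ be as in Corollary \ref{cor:rational}, take $j>R/\eps$, and let $n$ be a large integer satisfying \eqref{eq:few}. Divide $[0,1]$ into $\lceil2^{\eps n}\rceil$ equal pieces. On each piece that meets $P$, the function $g$ is within $2^{-Rn}$ of an affine function of slope $m$. By Lemma \ref{lem:near}(ii) and \eqref{eq:few}, the part of $P$ in this piece is covered by at most $3R$ members of $\DD_n$ together with at most $3\cdot2^{n+\eps Rn}$ members of $\DD_{Rn}$. The resulting cover of $P$ satisfies
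\begin{equation*}
\sum|I|^{4\eps}\leq3\lceil2^{\eps n}\rceil\big(R2^{-4\eps n}+2^{n-3\eps Rn}\big),
\end{equation*}
and the right side tends to zero because $\eps R\geq1$. Hence $\dim_HP=0$. Taking the union over $m\in\QQ$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
By \cite[Theorem 1.3]{Allaart}, no value exceeds $d_v^*$, and $\dim_HL_{f^*}(y^*)=d_v^*$ for some $f^*\in\TT_v$ and $y^*\in\RR$. Given $d\in[0,d_v^*]$, Besicovitch's theorem on subsets of finite measure \cite[Section 4.2]{Falconer} provides a nonempty compact set $K\subset L_{f^*}(y^*)$ of dimension $d$. Let $f^\circ$ be as in Theorem \ref{thm:typical}. Define $f$ by keeping the signs of $f^*$ on the dyadic intervals that meet $K$, and using a scaled copy of the signs of $f^\circ$ in each maximal dyadic interval disjoint from $K$. Then $f=y^*$ on $K$. On each of the maximal intervals, $f$ is an affine function plus a scaled copy of $f^\circ$, so its level sets there have dimension zero. Thus $\dim_HL_f(y^*)=d$, and all other level sets have dimension zero.
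\end{proof}

\begin{remark} \label{rem:Lipschitz}
{\rm
Theorem \ref{thm:typical} fails for Lipschitz $g$ because of the slow points studied in \cite{AAP}. Let $f\in\TT_v$, $m=0$ and $r\geq1$. Each flat interval contains $\binom{2r}{r}$ flat intervals $2r$ generations later. Iterating this gives a Cantor set $K$ of dimension $\log\binom{2r}{r}/\log4^r$, which tends to $1$ as $r\to\infty$. In every generation, each point of $K$ lies in an interval of steepness at most $r$. If $x,x'\in K$ and $2^{-n-1}\leq|x-x'|<2^{-n}$, their intervals in $\DD_n$ are equal or adjacent, so $|f(x)-f(x')|\leq(r+4)|x-x'|$ by \eqref{eq:tail}. Hence $f$ agrees on $K$ with a Lipschitz function.
}
\end{remark}

\section{Finiteness of almost all level sets} \label{sec:finite}

From now on $m=0$. In this section we fix $f\in\TT_v$, write $\mu$ for $\mu_f$, and prove Theorem \ref{thm:finite}. Call $y$ {\em regular} if it has the following two properties.
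\begin{enumerate}[(a)]
\item There is a $\rho\in[0,\infty)$ with $|\mu-\rho\lambda|([y-r,y+r])=o(r)$ as $r\to0$.
\item For all positive integers $R$ and $S$, there are infinitely many $n$ such that no flat interval with generation in $[n,n+S]$ has height within $R2^{-n}$ of $y$.
\end{enumerate}
Almost every $y$ is regular. For (a), this is Lebesgue's differentiation theorem. For (b), recall that $\DD_t$ has $o(2^t)$ flat members. So for fixed $R$ and $S$, the measure of the set of $y$ for which the condition fails at $n$ tends to zero, and Fatou's lemma applies.

\begin{proposition} \label{prop:regular}
If $y$ is regular, then only finitely many flat intervals are near $y$.
\end{proposition}

\begin{proof}
Suppose not. Put $\Lambda:=3\rho+1$, and fix an integer $j\geq8$ with $10\Lambda2^{-j}\leq1/16$. Choose $S$ so that $[2j,S]$ contains more than $128\Lambda$ powers of $2$, and put $R:=(S+1)2^S$.

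\medskip
{\em Step 1: isolated flat intervals.} Call a flat interval of generation $N$ and height $h$ {\em isolated} if no flat interval with generation in $[N-S,N)$ has height within $R2^{-N}$ of $h$. Start from a flat interval near $y$. If it is not isolated, pass to a flat interval that shows this, and repeat until an isolated one is reached. The inequality
\begin{equation}
|h-y|\leq R2^{-N}
\label{eq:close}
\end{equation}
is preserved at each step, and the generation falls by at most $S$. The procedure therefore cannot enter or cross a range $[n,n+S]$ as in (b). It follows that there are isolated flat intervals $F$ satisfying \eqref{eq:close} with $N$ arbitrarily large.

Fix such an $F$. By \eqref{eq:tail}, $f$ maps at least half of $F$, in measure, into one of the two closed intervals of length $2^{-N}$ with endpoint $h$. Call that interval $Q_0$. For $0\leq\tau\leq S$, let $Q_\tau\supset Q_0$ be the dyadic interval in $\RR$ of length $2^{\tau-N}$, and put
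\begin{equation*}
\CC_\tau:=\{I\in\DD_{N-\tau}:J(I)\supset Q_\tau\}.
\end{equation*}
Let $\frac12Q_\tau$ and $3Q_\tau$ be the intervals concentric with $Q_\tau$ of half and three times its length. By (a) and \eqref{eq:close}, the ratio $\mu/\lambda$ on each of these intervals, and on $Q_0$, tends to $\rho$ as $N\to\infty$. So for large $N$ and all $\tau\leq S$,
\begin{equation}
\frac{\mu(Q_0)}{|Q_0|}-\frac{\mu(\frac12Q_\tau)}{|\frac12Q_\tau|}\leq\frac18, \qquad
\sum_{I\in\CC_\tau}\frac{1}{s(I)}\leq\frac{\mu(3Q_\tau)}{|Q_\tau|}\leq\Lambda.
\label{eq:density}
\end{equation}
Here we used that $f_{N-\tau}$ maps a part of $I\in\CC_\tau$ of length $|Q_\tau|/s(I)$ into $Q_\tau$, and that $f$ maps this part into $3Q_\tau$.

\medskip
{\em Step 2: choice of a scale.} We claim that, for $1\leq\tau\leq S$,
\begin{equation}
I\in\DD_{N-\tau},\quad J(I)\cap Q_\tau\neq\emptyset \qquad\Longrightarrow\qquad s(I)\geq\tau.
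\label{eq:steep}
\end{equation}
Indeed, passing $s(I)$ times to the less steep child leads to a flat interval of generation $N-\tau+s(I)$ with height in $J(I)$. If $s(I)<\tau$, this contradicts the isolation of $F$.

For $\tau\geq1$, the ranges of the children of $I\in\CC_\tau$ tile $J(I)$ and have endpoints in $|Q_{\tau-1}|\ZZ$, so one child belongs to $\CC_{\tau-1}$. Hence $I$ contains some $I^*\in\CC_0$. By \eqref{eq:steep} and the inequality $s(I)\geq s(I^*)-\tau$, we have $s(I)\geq\max\{\tau,s(I^*)/2\}$. Summing over the powers of two $\tau\in[2j,S]$, we obtain
\begin{equation*}
\sum_\tau\sum_{I\in\CC_\tau}\frac{\tau}{s(I)^2}
\leq\sum_{I^*\in\CC_0}\sum_\tau\frac{\tau}{\max\{\tau,s(I^*)/2\}^2}
\leq\sum_{I^*\in\CC_0}\frac{8}{s(I^*)}\leq8\Lambda.
\end{equation*}
By the choice of $S$, we can fix $\tau\in[2j,S]$ with
\begin{equation}
\sum_{I\in\CC_\tau}\frac{\tau}{s(I)^2}<\frac1{16}.
\label{eq:scale}
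\end{equation}

\medskip
{\em Step 3: a jump in the density.} Put $n:=N-\tau$. Suppose $x\in I\in\DD_n$ and $f(x)\in\frac12Q_\tau$. Since $J(I)$ and $Q_\tau$ have endpoints in $2^{-n}\ZZ$, \eqref{eq:tail} shows that they meet. By \eqref{eq:steep}, $f_{n+j}$ then maps $I$ monotonically onto $J(I)$, with slopes at least $s(I)-j$ in absolute value. Moreover $f_{n+j}(x)$ is within $2^{-n-j}$ of $\frac12Q_\tau$, so it is interior to $Q_\tau$, and $I\in\CC_\tau$. Therefore
\begin{equation}
\frac{\mu(\frac12Q_\tau)}{|\frac12Q_\tau|}\leq(1+2^{2-j})\sum_{I\in\CC_\tau}\frac1{s(I)-j}.
\label{eq:upper}
\end{equation}
On the other hand, for $I\in\CC_\tau$ the function $f_{N+j}$ has Lipschitz constant at most $s(I)+\tau+j$ on $I$, and $f_{N+j}(I)\supset Q_0$. By \eqref{eq:tail}, the part of $I$ that $f$ maps into $Q_0$ has measure at least $(1-2^{1-j})|Q_0|/(s(I)+\tau+j)$. We use this for every $I\in\CC_\tau$ other than the ancestor of $F$, and add the contribution of $F$ itself. This gives
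\begin{equation}
\frac{\mu(Q_0)}{|Q_0|}\geq\frac12-\frac1\tau+(1-2^{1-j})\sum_{I\in\CC_\tau}\frac1{s(I)+\tau+j}.
\label{eq:lower}
\end{equation}
For $s\geq\tau\geq2j$ we have
\begin{equation*}
\frac1{s-j}\leq\frac2s, \qquad \frac1{s-j}-\frac1{s+\tau+j}\leq\frac{4\tau}{s^2}.
\end{equation*}
Subtracting \eqref{eq:upper} from \eqref{eq:lower}, and using \eqref{eq:density} and \eqref{eq:scale}, we arrive at
\begin{equation*}
\frac18\geq\frac12-\frac1\tau-10\Lambda2^{-j}-4\sum_{I\in\CC_\tau}\frac{\tau}{s(I)^2}
>\frac12-\frac1{16}-\frac1{16}-\frac14=\frac18,
\end{equation*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:regular} and Lemma \ref{lem:flats}, $L_f(y)$ is finite for every regular $y$. Almost every $x$ lies in infinitely many flat intervals, and these are near $f(x)$. So $\mu$ is carried by the Lebesgue null set of points that are not regular.
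\end{proof}

\section{The random case} \label{sec:random}

\subsection{Dimension of the largest level sets}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(i)]
Write $\delta=\delta(p)$. The $\binom{2n}{n}$ flat members of $\DD_{2n}$ have at most $4^n+1$ possible heights, so $\delta\geq0$. For every $y$ we have $\rE F_n(y)\leq\nu_n\leq2^{\delta n}$.

Let $I\in\DD_j$, and condition on the signs of the generations below $j$. By Lemma \ref{lem:flats}, each generation contains at most three maximal flat subintervals of $I$ near $y$. Above each of them, the graph is a scaled copy of the original random graph. Hence $\rE F_{j+n}(I,y)\leq3\sum_{t\leq n}\nu_t$. Fix $\theta>2^\delta$. By Lemma \ref{lem:flats} again,
\begin{equation*}
\rE Z_{j+n}(I,y)\leq C\theta^n,
\end{equation*}
uniformly in $I$, $y$ and the conditioning.

We pass to higher moments by the usual decomposition for branching processes. Let $m_r(n)$ be the supremum, over the same data, of the expected number of ordered $r$-tuples of distinct intervals counted by $Z_{j+n}(I,y)$. Classifying the tuples by their last common ancestor gives, for $r\geq2$,
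\begin{equation*}
m_r(n)\leq\sum_{t=0}^{n-1}m_1(t)\sum_{i=1}^{r-1}\binom ri m_i(n-t-1)\,m_{r-i}(n-t-1).
\end{equation*}
Since $\theta>1$, induction on $r$ yields $m_r(n)=O(\theta^{rn})$, and so $\rE Z_n(y)^r\leq C_r\theta^{rn}$. The maximum of $Z_n(y)$ over $y$ is attained on a fixed set of $O(2^n)$ points. Thus
\begin{equation*}
\rP\Big(\max_yZ_n(y)>2^{\eps n}\theta^n\Big)=O\big(2^{(1-\eps r)n}\big),
\end{equation*}
which is summable when $r>1/\eps$. By the Borel--Cantelli lemma, almost surely all level sets have upper box dimension at most $\delta$. So $s_1\leq s_2\leq\delta$.

For the reverse inequality we may assume $\delta>0$. Take $n$ with $\nu_{2n}>1$, and let $h$ be a height at which $\nu_{2n}$ is attained. Keep the flat members of $\DD_{2n}$ of height $h$. Inside these, keep the flat members of $\DD_{4n}$ of height $h+4^{-n}h$, and so on. The intervals kept form a Galton--Watson tree with mean $\nu_{2n}$, whose limit set lies in $L_f(y)$ for $y=h/(1-4^{-n})$. By \cite[Theorem 1.1]{MW}, the limit set has dimension $\log\nu_{2n}/\log4^n$ with positive probability. Hence $s_1\geq\delta$. Finally, the same experiment can be run independently in each of the $\binom{2N}{N}$ flat members of $\DD_{2N}$. Letting $N\to\infty$ shows that $\sup_y\dim_HL_f(y)\geq\delta$ a.s.
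\end{proof}

For part (ii), let $\pi_r(i)$ be the probability that a symmetric simple random walk started at $0$ is at $i$ after $r$ steps.

\begin{lemma} \label{lem:compare}
Let $p=1/2$. Given an interval $I\in\DD_n$ of steepness $s\geq1$ and a point $h\in J(I)$, consider the direct descendants of $I$ in $\DD_{n+r}$ that have steepness $1$ and have $h$ as an endpoint of their range. Their expected number is $\pi_r(s-1)$ if $h$ is an endpoint of $J(I)$, and at most $2\pi_r(s-1)$ otherwise.
\end{lemma}

\begin{proof}
If $h$ is an endpoint, exactly one direct descendant in each generation has $h$ in its range, again as an endpoint. Its steepness minus one moves like the absolute value of a simple random walk. This gives the first claim.

For interior $h$ we use induction on $r$, the case $r=0$ being trivial. If $s=1$, the only nonflat child has steepness $2$ and the same range, and $2\pi_r(1)=2\pi_{r+1}(0)$. Let $s\geq2$, and put $\alpha:=\pi_r(s)$ and $\alpha':=\pi_r(s-2)$. Then $\alpha\leq\alpha'$ and $\alpha+\alpha'=2\pi_{r+1}(s-1)$. If $h\notin[c_{-1},c_1]$, then $h$ is interior to the range of a child whose steepness is $s\pm1$ with equal probabilities, which gives the bound $\alpha+\alpha'$. If $c_{-1}<h<c_1$, that child has steepness $s+1$, which gives $2\alpha$. If $h=c_{\pm1}$, then with equal probabilities $h$ is an endpoint for both children or an interior point for the steeper one, which gives $\frac12(\alpha+\alpha')+\alpha$. Each bound is at most $\alpha+\alpha'$.
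\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(ii)]
For $t\geq2$, let $e_t(h)$ be the expected number of flat members of $\DD_t$ of height $h$ whose only flat proper ancestor is $[0,1]$. The two halves of $[0,1]$ have steepness $1$, and their common range is $[0,1/2]$ or $[-1/2,0]$ with equal probabilities. An interval counted in Lemma \ref{lem:compare} has a flat child of height $h$ with probability $1/2$. So $e_t(0)=\pi_{t-2}(0)$. A height $h\neq0$ lies in the range of the two halves with probability at most $1/2$, which offsets the factor $2$ in the lemma. Thus $e_t(h)\leq\pi_{t-2}(0)$ for all $h$.

Only one height is possible for a flat member of $\DD_t$ near a given point. Decomposing according to the first flat interval after $[0,1]$ in a line of descent, we obtain
\begin{equation*}
\nu_0=1, \qquad \nu_n\leq\sum_{t=2}^n\pi_{t-2}(0)\,\nu_{n-t} \quad (n\geq1).
\end{equation*}
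For $z:=2^{-d_0}$ we have $z^2=(\sqrt5-1)/2$, and hence
\begin{equation*}
\sum_{t=2}^\infty\pi_{t-2}(0)z^t=\frac{z^2}{\sqrt{1-z^2}}=1.
\end{equation*}
By induction $\nu_n\leq z^{-n}$, so $\delta(1/2)\leq d_0$. Equality follows from part (i), because $\dim_HL_f(0)=d_0$ a.s.\ by \cite[Theorem 1.6]{Allaart}.
\end{proof}

\subsection{Dimension of the zero set}

In Model 1, the expected number of intervals near $0$ is inflated by rare sequences of signs. We suppress these by a weight, as in Morita's method of constrained annealing \cite{Morita}.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By induction, every interval near $0$ has $0$ as an endpoint of its range. Say that such an interval in $\DD_{2n}$ has {\em type} $i$ if its steepness is $2i$. By \eqref{eq:split}, its descendants near $0$ in $\DD_{2n+2}$ have the following types; compare \cite[Section 4.1]{Allaart}.
\begin{center}
\begin{tabular}{c|c|c}
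type & $\omega_{2n}\neq\omega_{2n+1}$ & $\omega_{2n}=\omega_{2n+1}$\\ \hline
$0$ & $(0,0,1,1)$ & $(1,1)$\\
$1$ & $(1)$ & $(0,1)$ or $(2)$\\
$i\geq2$ & $(i)$ & $(i-1)$ or $(i+1)$
\end{tabular}
\end{center}
Where two alternatives are listed, each occurs for one of the two equal pairs of signs.

Give type $0$ the value $3$ and type $i\geq1$ the value $4^{1-i}$, and let $W_n$ be the total value of the members of $\DD_{2n}$ near $0$. Weight unequal pairs by $7/8$ and equal pairs by $1$. Summing over the four pairs multiplies each value by $6$, since
\begin{equation*}
\tfrac74\cdot8+2\cdot2=6\cdot3, \qquad \tfrac74+(3+1)+\tfrac14=6, \qquad \tfrac74+4+\tfrac14=6.
\end{equation*}
So if $U_n$ is the number of unequal pairs among the first $n$ pairs,
\begin{equation*}
\rE\big[(7/8)^{U_n}W_n\big]=3\,(3/2)^n.
\end{equation*}
By the Borel--Cantelli lemma, almost surely $W_n\leq n^2(3/2)^n(8/7)^{U_n}$ for all large $n$. Since $U_n/n\to1/2$ a.s., we get $F_{2n}(0)\leq W_n\leq(18/7)^{n/2+o(n)}$. By Lemma \ref{lem:flats}, $L_f(0)$ is covered by at most $(18/7)^{n/2+o(n)}$ intervals of length $4^{-n}$. This gives the stated bound, which is less than $d_0$ because $18/7<(3+\sqrt5)/2$.
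\end{proof}

\subsection{Size of the maximum set}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $h_n:=\max f_n$, and call $I\in\DD_n$ a {\em top} interval if $h_n\in J(I)$. Since $M_f\geq h_n$ and ranges have endpoints in $2^{-n}\ZZ$, \eqref{eq:tail} shows that the top intervals of each generation cover $\MM_f$.

By \eqref{eq:split}, $h_{n+1}>h_n$ if and only if some flat top interval in $\DD_n$ has sign $1$. We then speak of a {\em rise} at generation $n$, whose {\em size} $K$ is the number of such intervals. In that case $h_{n+1}=h_n+2^{-n-1}$, and the new top intervals are the $2K$ children of these intervals, all of steepness $1$. In the absence of a rise, the top intervals evolve as follows. A flat one has two top children of steepness $1$. A nonflat one has exactly one nonflat top child, of steepness $s-\omega_I$ if $s\geq2$ and of steepness $2$ if $s=1$. If $s=1$ and $\omega_I=1$, it has a flat top child as well.

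Let $K_i$ be the size of the $i$th rise, or $0$ if there is none. Then $\{K_i\}$ is a Markov chain, absorbed at $0$. Suppose $K_i=K\geq1$. Two generations later, the number $X$ of flat top intervals with sign $1$ is binomial with parameters $2K$ and $p^2$, and $K_{i+1}=X$ if $X>0$. Let $D$ be the number of flat top intervals in the generations strictly between the $i$th rise and the next, or in all later generations if there is no next rise. All of these have sign $-1$, so $\rP(D\geq d)\leq(1-p)^d$ and $\rE D\leq1/p$. In every case $K_{i+1}\leq2K+2D$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\rE\big(\sqrt{K_{i+1}}\,\big|\,K_i=K\big)\leq\rE\sqrt X+(1-p^2)^K\sqrt{2K+2/p}.
\end{equation*}
As $p^2\leq1/2$, the variable $X$ is stochastically dominated by a binomial variable with parameters $2K$ and $1/2$, which has mean $K$ and variance $K/2$. For $0\leq x\leq2K$,
\begin{equation*}
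\sqrt x=\frac{x+K}{2\sqrt K}-\frac{(x-K)^2}{2\sqrt K(\sqrt x+\sqrt K)^2}\leq\frac{x+K}{2\sqrt K}-\frac{(x-K)^2}{12K^{3/2}}.
\end{equation*}
Hence $\rE\sqrt X\leq\sqrt K-1/(24\sqrt K)$, and $\sqrt{K_i}$ is a supermartingale as long as $K_i$ exceeds a certain constant. A nonnegative supermartingale cannot tend to infinity, so $\liminf K_i<\infty$ a.s. From each $K\geq1$ the chain moves to $1$ with positive probability. Therefore it is almost surely either absorbed at $0$ or equal to $1$ infinitely often.

Suppose $p\geq1/2$. If no further rise occurred after some generation, the steepness along a line of nonflat top intervals would return to $1$ infinitely often, as it steps down with probability $p$. Infinitely many flat top intervals would then appear, and one of them would have sign $1$. So there are almost surely infinitely many rises, and infinitely many have size $1$. At each of those, $\MM_f$ lies in a single flat interval. Hence it is a single point.

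Moreover $M_f=\frac12\sum_{j\in\Delta}4^{-j}$, where $\Delta$ is the set of $j$ for which there is a rise at generation $2j$. Such sums form a Lebesgue null set, and they determine $\Delta$. After each rise of size $1$, at generation $2j$ say, the conditional probability that $j+1\in\Delta$ is $1-(1-p^2)^2\in(0,1)$. As there are infinitely many such occasions, $\Delta$ equals any given set with probability zero. This proves (i).

Now suppose $p<1/2$. After a rise of size $1$, there is a positive probability that both steepnesses drift to infinity without producing a flat top interval. So the chain is absorbed almost surely, and $M_f=h_n$ for large $n$. After the last rise, or from the start if there is none, only finitely many flat top intervals appear. The number of top intervals is therefore bounded, and $\MM_f$ is finite. This proves (ii).
\end{proof}

\section{Open problems} \label{sec:open}

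The results above suggest the following questions.

\medskip
\noindent {\bf Problem 1.} Does Theorem \ref{thm:typical} hold for all $g\in C^1[0,1]$, or for all $g\in C^2[0,1]$? Our proof uses higher derivatives only where $g'$ is rational.

\medskip
\noindent {\bf Problem 2.} Is there an $f\in\TT_v$ whose level sets all have packing dimension zero? The covers provided by Corollary \ref{cor:rational} use two different scales and give no information on this.

\medskip
\noindent {\bf Problem 3.} Can a function whose level sets all have Hausdorff dimension zero have its signs generated by a finite automaton?

\medskip
\noindent {\bf Problem 4.} (Random case) Evaluate $\delta(p)$ for $p\neq1/2$, and find the exact dimension of the zero set in Model 1.

\end{document}
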